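\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}[1]{\lVert #1\rVert_{\Sigma}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title{Reducible Anosov Representations by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lahn's characterization of the block upper triangular Anosov representations of a non-elementary hyperbolic group, including the formulas for their limit maps. The main step shows that all infinite order elements distribute their large eigenvalues among the blocks in the same way. We reduce it to the fact that two subspaces of a block which meet trivially have total dimension at most that of the block.
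\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Anosov representations, introduced by Labourie \cite{Lab06} and developed by Guichard--Wienhard \cite{GW12}, extend convex cocompactness to Lie groups of higher rank. They can be reducible, as Barbot's surface groups in $\SL_3(\R)$ show \cite{Bar10}. Gu\'eritaud--Guichard--Kassel--Wienhard \cite{GGKW17} proved that the Anosov property depends only on the semisimplification. Canary--Tsouvalas \cite[Proposition~2.2]{CT20} showed that the top eigenvalue of a semisimple $P_1$-Anosov representation always comes from the same irreducible summand. After treating reducible suspensions in \cite{Lah25}, Lahn \cite{Lah24} determined exactly which reducible representations are Anosov. This article gives a simpler proof of that result.

To state it, let $\Gamma$ be a non-elementary word hyperbolic group with finite generating set $\Sigma$. Let $V=U_1\oplus\dots\oplus U_m$ be a finite-dimensional vector space over $\K=\R$ or $\C$, with projections $\pi_j\colon V\to U_j$. Write
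\[
d=\dim V,\qquad d_j=\dim U_j,\qquad U_j'=U_1\oplus\dots\oplus U_j,\qquad \Delta_V=\{1,\dots,d-1\}.
\]
An element $A\in\GL(V)$ is \emph{block upper triangular} if it preserves every $U_j'$. Its \emph{blocks} are then $A_j=\pi_j\circ A|_{U_j}$. A representation $\rho$ with block upper triangular values thus has blocks $\eta_j\colon\Gamma\to\GL(U_j)$ and a \emph{block diagonalization} $\eta=\bigoplus_j\eta_j$.

The eigenvalue magnitudes $\lambda_k$, the translation length $\len{\gamma}$ and the limit maps $\xi^k$ are recalled in Section~\ref{sec:background}. We use the conventions $\xi^0_{\eta_j}(z)=\{0\}$ and $\xi^{d_j}_{\eta_j}(z)=U_j$. The following is the general form of Lahn's theorem \cite[Section~3.2]{Lah24}. The case $\rho=\eta$ is \cite[Theorem~1]{Lah24}.

\begin{maintheorem}[Lahn]\label{thm:main}
Let $\rho\colon\Gamma\to\GL(V)$ be block upper triangular, with block diagonalization $\eta=\bigoplus_j\eta_j$, and let $\theta\subseteq\Delta_V$. Then $\rho$ is $P_\theta$-Anosov if and only if there are integers $0\le q_{j,k}\le d_j$, for $1\le j\le m$ and $k\in\theta$, such that for every $k\in\theta$:
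\begin{enumerate}
\item[(i)] $\sum_j q_{j,k}=k$;
\item[(ii)] whenever $q_{i,k}>0$ and $q_{j,k}<d_j$, the function
\[
\gamma\longmapsto\log\frac{\lambda_{q_{i,k}}(\eta_i(\gamma))}{\lambda_{q_{j,k}+1}(\eta_j(\gamma))}
\]
grows at least linearly in $\len{\gamma}$.
\end{enumerate}
When this holds, the family $Q=(q_{j,k})$ is unique, $\eta$ is $P_\theta$-Anosov, and for all $j$, all $k\in\theta$ and all $z\in\partial\Gamma$:
\begin{enumerate}
\item[(1)] $q_{j,k}=\dim\pi_j(U_j'\cap\xi^k_\rho(z))=\dim(U_j\cap\xi^k_\eta(z))$;
\item[(2)] $\eta_j$ is $P_{\theta_j}$-Anosov for $\theta_j=\{q_{j,\ell}:\ell\in\theta\}\cap\Delta_{U_j}$, and
\[
\xi^{q_{j,k}}_{\eta_j}(z)=\pi_j(U_j'\cap\xi^k_\rho(z))=U_j\cap\xi^k_\eta(z);
\]
\item[(3)] $\xi^k_\eta(z)=\bigoplus_j\xi^{q_{j,k}}_{\eta_j}(z)$.
\end{enumerate}
\end{maintheorem}

For $\gamma$ of infinite order, let $q_j(\gamma)$ be the number of the $k$ largest eigenvalues of $\rho(\gamma)$ that come from the $j$th block. The substance of the theorem is that $q_j(\gamma)$ does not depend on $\gamma$.

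Lahn first compares the attracting subspaces of a matrix with those of its block diagonalization, by following adapted bases of generalized eigenvectors through a sequence of conjugations. He then introduces sets of weakly and strongly structured flags. He places each limit set inside one of them by taking the closure of a dense orbit, as in \cite{CT20}.\footnote{The set of weakly structured flags need not be closed: for $d_1=d_2=k=1$ and $(q_{1,1},q_{2,1})=(0,1)$ it is a projective line minus a point. For triangular representations that step therefore needs a further semicontinuity argument. The question does not arise in our proof.} This gives (1), from which he deduces the criterion.

We instead compare two elements $\alpha$ and $\beta$ directly. Inside $U_j$, the attracting subspace of $\eta(\alpha)$ occupies $q_j(\alpha)$ dimensions and the repelling subspace of $\eta(\beta)$ occupies $d_j-q_j(\beta)$. When these subspaces are transverse, $q_j(\alpha)\le q_j(\beta)$ for every $j$. Both sides sum to $k$, so they are equal. This proves the criterion without eigenbases, structured flags or dense orbits, and without using the continuity or equivariance of the limit maps. The formulas (1)--(3) come afterwards, by passing to the limit from fixed points.

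The whole proof is in Sections~\ref{sec:count} and~\ref{sec:proof}. Its only input from the theory of Anosov representations is the existence of the limit maps named in the statement (Theorem~\ref{thm:limit}), which is also background in \cite{Lah24}. Section~\ref{sec:traces} is an optional complement, showing that even this input can be avoided for the criterion.

Theorem~\ref{thm:main} also gives a quick route to Lahn's results on deformations. Let $D$ be the space of $x\in\R^m$ with $\sum_jd_jx_j=0$ and with $x_j=0$ whenever $d_j=0$. For a block diagonal representation $\zeta=\bigoplus_j\zeta_j$ and $\varphi\in\hom(\Gamma,D)$, put $\zeta^\varphi(\gamma)=\bigoplus_je^{\varphi_j(\gamma)}\zeta_j(\gamma)$. Let $A_\theta(\zeta)$ be the set of $\varphi$ for which $\zeta^\varphi$ is $P_\theta$-Anosov.

\begin{maincorollary}[{\cite[Theorems~2 and~3]{Lah24}}]\label{cor:domain}
For $\theta\ne\emptyset$, the set $A_\theta(\zeta)$ is convex, open and bounded. If $\zeta$ is itself $P_\theta$-Anosov, with family $Q$, then $\varphi\in A_\theta(\zeta)$ if and only if
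\[
\sup\frac{\varphi_j(\gamma)-\varphi_i(\gamma)}{\log\bigl(\lambda_{q_{i,k}}(\zeta_i(\gamma))/\lambda_{q_{j,k}+1}(\zeta_j(\gamma))\bigr)}<1.
\]
The supremum runs over all $i,j,k$ as in \textup{(ii)} and all $\gamma$ of infinite order.
\end{maincorollary}

\section{Background and Notation}\label{sec:background}

\subsection{Eigenvalues and Proximality}

For $A\in\GL(V)$, let $\lambda_1(A)\ge\dots\ge\lambda_d(A)$ be the magnitudes of its complex eigenvalues, with multiplicity. For $t>0$ we have $V=A^{\ge t}\oplus A^{<t}$, where the two summands collect the generalized eigenspaces for the eigenvalues of magnitude at least $t$ and less than $t$. When $\K=\R$, we take the real points of these sums.

\begin{lemma}\label{lem:natural}
Let $A\in\GL(V)$ and $t>0$.
\begin{enumerate}
\item[(1)] If $A(W)=W$, then $W\cap A^{\ge t}=(A|_W)^{\ge t}$ and $W\cap A^{<t}=(A|_W)^{<t}$.
\item[(2)] If $T\colon V\to V'$ is a linear surjection and $TA=BT$ with $B\in\GL(V')$, then $T(A^{\ge t})=B^{\ge t}$.
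\end{enumerate}
\end{lemma}

\begin{proof}
An intertwining map sends each generalized eigenspace into the one with the same eigenvalue, so it respects the splittings. Apply this to the inclusion of $W$ and to $T$.
\end{proof}

For $k\in\Delta_V$, write $g_k(A)=\log(\lambda_k(A)/\lambda_{k+1}(A))$. We call $A$ \emph{$P_k$-proximal} if $g_k(A)>0$. Its \emph{attracting} and \emph{repelling subspaces} are then $A^+_k=A^{\ge t}$ and $A^-_{d-k}=A^{<t}$, where $t=\lambda_k(A)$. They have dimensions $k$ and $d-k$.

\subsection{Anosov Representations and Limit Maps}

The \emph{translation length} $\len{\gamma}$ is the least word length of a conjugate of $\gamma$. We recall some standard facts \cite[Section~8]{Gro87}. If $\gamma$ has infinite order, then $\len{\gamma^n}\to\infty$, and $\gamma$ has an attracting fixed point $\gamma^+$ and a repelling fixed point $\gamma^-=(\gamma^{-1})^+$ in the Gromov boundary $\partial\Gamma$. As $\Gamma$ is non-elementary, the points $\gamma^+$ form an infinite dense subset of $\partial\Gamma$.

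A function $f\colon\Gamma\to\R$ \emph{grows at least linearly} if $f(\gamma)\ge a\len{\gamma}-b$ for some constants $a>0$ and $b\ge0$ and all $\gamma$. We use the same definition of Anosov representations as \cite{Lah24}, due to Kassel--Potrie \cite{KP22}. A representation $\rho\colon\Gamma\to\GL(V)$ is \emph{$P_k$-Anosov} if $g_k(\rho(\gamma))$ grows at least linearly. It is \emph{$P_\theta$-Anosov} if it is $P_k$-Anosov for all $k\in\theta$. Since $g_k(A^n)=ng_k(A)$ for $n\ge1$, a $P_k$-Anosov representation sends infinite order elements to $P_k$-proximal ones.

\begin{theorem}[{\cite[Corollary~4.6]{KP22}, \cite{GW12}}]\label{thm:limit}
A $P_k$-Anosov representation $\rho$ has unique continuous \emph{limit maps} $\xi^k_\rho\colon\partial\Gamma\to\Gr_k(V)$ and $\xi^{d-k}_\rho\colon\partial\Gamma\to\Gr_{d-k}(V)$ such that
\[
\xi^k_\rho(\gamma^+)=\rho(\gamma)^+_k\qquad\text{and}\qquad\xi^{d-k}_\rho(\gamma^-)=\rho(\gamma)^-_{d-k}
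\]
for all $\gamma$ of infinite order. They are \emph{transverse}: $\xi^k_\rho(x)\cap\xi^{d-k}_\rho(y)=\{0\}$ whenever $x\ne y$.
\end{theorem}

The flag-valued limit map of a $P_\theta$-Anosov representation is $\xi^\theta_\rho=(\xi^k_\rho)_{k\in\theta}$, so Theorem~\ref{thm:main} describes these maps one component at a time.

\section{The Anosov Condition in Terms of Blocks}

Theorem~\ref{thm:main} treats each $k\in\theta$ separately, so we fix $k\in\Delta_V$ and drop it from the subscripts of $q$. Throughout, $\rho$ is block upper triangular with block diagonalization $\eta$. The eigenvalues of a block upper triangular matrix are those of its blocks taken together. In particular, $\rho$ is $P_k$-Anosov if and only if $\eta$ is.

\subsection{Counting Large Eigenvalues}\label{sec:count}

Following \cite{Lah24}, call $q=(q_1,\dots,q_m)\in\Z^m$ \emph{admissible} if $0\le q_j\le d_j$ and $\sum_jq_j=k$. For such $q$, put
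\[
G_q(\gamma)=\min_{q_i>0,\ q_j<d_j}\ \log\frac{\lambda_{q_i}(\eta_i(\gamma))}{\lambda_{q_j+1}(\eta_j(\gamma))}.
\]
The index set is non-empty because $0<k<d$. Condition (ii) says exactly that $G_q$ grows at least linearly.

If $\rho(\gamma)$ is $P_k$-proximal, let $q_j(\gamma)$ be the number of eigenvalues of $\eta_j(\gamma)$ of magnitude at least $\lambda_k(\rho(\gamma))$. The vector $q(\gamma)=(q_j(\gamma))_j$ is admissible. It is Lahn's \emph{large eigenvalue configuration}.

\begin{lemma}\label{lem:sort}
Let $q$ be admissible. Then $G_q(\gamma)>0$ if and only if $\rho(\gamma)$ is $P_k$-proximal and $q(\gamma)=q$. In that case, and also when $\gamma$ has finite order, $G_q(\gamma)=g_k(\rho(\gamma))$.
\end{lemma}

\begin{proof}
Mark the $q_j$ largest eigenvalue magnitudes of each $\eta_j(\gamma)$, so that $k$ are marked in all. Then $e^{G_q(\gamma)}$ is the smallest marked magnitude divided by the largest unmarked one. It exceeds $1$ exactly when the marked magnitudes are strictly larger than all the others, and then it equals $\lambda_k(\rho(\gamma))/\lambda_{k+1}(\rho(\gamma))$. If $\gamma$ has finite order, all the magnitudes are $1$.
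\end{proof}

\begin{proposition}\label{prop:count}
If $\rho$ is $P_k$-Anosov, then $q(\gamma)$ is the same for all $\gamma$ of infinite order.
\end{proposition}

\begin{proof}
Let $\alpha,\beta$ have infinite order, and suppose first that $\alpha^+\ne\beta^-$. By Lemma~\ref{lem:natural}(1), the subspaces
\[
U_j\cap\eta(\alpha)^+_k\qquad\text{and}\qquad U_j\cap\eta(\beta)^-_{d-k}
\]
of $U_j$ have dimensions $q_j(\alpha)$ and $d_j-q_j(\beta)$. They meet trivially by transversality, so $q_j(\alpha)\le q_j(\beta)$. Both sides sum over $j$ to $k$, so $q(\alpha)=q(\beta)$.

In general, choose $\gamma$ of infinite order with $\gamma^+\notin\{\alpha^-,\beta^-\}$. Then $q(\alpha)=q(\gamma)=q(\beta)$.
\end{proof}

\subsection{The Criterion and the Limit Maps}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\rho$ is $P_k$-Anosov, and let $q$ be the common value in Proposition~\ref{prop:count}. By Lemma~\ref{lem:sort}, $G_q=g_k\circ\rho$ on $\Gamma$, so $G_q$ grows at least linearly.

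Conversely, suppose that $q$ is admissible and $G_q$ grows at least linearly. If $\gamma$ has infinite order, then $nG_q(\gamma)=G_q(\gamma^n)\to\infty$, so $G_q(\gamma)>0$. Lemma~\ref{lem:sort} gives $g_k\circ\rho=G_q$ on $\Gamma$, so $\rho$ is $P_k$-Anosov. It also gives $q=q(\gamma)$, so $q$ is unique.

Now assume these equivalent conditions. If $0<q_j<d_j$, then (ii) with $i=j$ says that $\eta_j$ is $P_{q_j}$-Anosov. Hence $\xi_j=\xi^{q_j}_{\eta_j}$ is defined and continuous for every $j$. For $\gamma$ of infinite order and $t=\lambda_k(\rho(\gamma))$, the equality $q_j=q_j(\gamma)$ gives $\xi_j(\gamma^+)=\eta_j(\gamma)^{\ge t}$. Therefore
\[
\xi^k_\eta(\gamma^+)=\eta(\gamma)^{\ge t}=\bigoplus_j\xi_j(\gamma^+).
\]
By density and continuity, $\xi^k_\eta=\bigoplus_j\xi_j$ on $\partial\Gamma$. This is (3), and intersecting with $U_j$ gives the assertions about $\eta$ in (1) and (2).

It remains to prove the assertions about $\rho$. They say that $\pi_j(F_j(z))=\xi_j(z)$, where $F_j(z)=U_j'\cap\xi^k_\rho(z)$. Put $r_j=q_1+\dots+q_j$, with $r_0=0$ and $F_0(z)=\{0\}$. The surjection $\pi_j\colon U_j'\to U_j$ intertwines $\rho$ with $\eta_j$, so Lemma~\ref{lem:natural} gives
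\begin{equation}\label{eq:fixed}
\dim F_j(\gamma^+)=r_j\qquad\text{and}\qquad\pi_j(F_j(\gamma^+))=\xi_j(\gamma^+)
\end{equation}
for all $\gamma$ of infinite order.

For arbitrary $z$ we count dimensions once more. Choose $\beta$ of infinite order with $\beta^-\ne z$. The subspace $U_j'\cap\rho(\beta)^-_{d-k}$ has codimension $r_j$ in $U_j'$ and meets $F_j(z)$ trivially, so $\dim F_j(z)\le r_j$. Choose $\gamma_n^+\to z$ such that $F_j(\gamma_n^+)$ converges in $\Gr_{r_j}(U_j')$. The limit lies in $F_j(z)$ by continuity of $\xi^k_\rho$, so it equals $F_j(z)$. Passing to the limit in \eqref{eq:fixed}, we get $\dim F_j(z)=r_j$ and $\pi_j(F_j(z))\subseteq\xi_j(z)$ for every $j$. The kernel of $\pi_j$ on $F_j(z)$ is $F_{j-1}(z)$. Thus $\pi_j(F_j(z))$ has dimension $r_j-r_{j-1}=q_j$, and the inclusion is an equality.
\end{proof}

\subsection{The Criterion without Limit Maps}\label{sec:traces}

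The criterion, the uniqueness of $Q$ and the Anosov property of the blocks depend on Theorem~\ref{thm:limit} only through Proposition~\ref{prop:count}. For readers who want these statements from the eigenvalue definition alone, we give an independent proof of that proposition. It uses three classical facts.

\begin{enumerate}
\item[(a)] Given two infinite order elements of $\Gamma$, some third one shares no fixed point in $\partial\Gamma$ with either. If two infinite order elements share no fixed point, then suitable positive powers of them freely generate a quasi-isometrically embedded free subgroup \cite[Sections~5.3 and~8.2]{Gro87}.
\item[(b)] Every subgroup of $\GL_d(\C)$ has a finite index subgroup on which the polynomial functions of the matrix entries form an integral domain. One takes its intersection with the identity component of its Zariski closure \cite[Section~1.2]{Bor91}.
\item[(c)] The image of a finite-dimensional irreducible complex representation spans the full matrix algebra. This is Burnside's theorem \cite[Chapter~XVII, Section~3]{Lan02}.
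\end{enumerate}

The idea of multiplying by a fixed group element to turn information about norms into information about eigenvalues comes from Abels--Margulis--Soifer \cite{AMS95} and Benoist \cite{Ben97}, and it underlies \cite{KP22}. Here traces suffice, so we do not need their theorems.

\begin{proof}[Second proof of Proposition~\ref{prop:count}]
Complexifying, we may take $\K=\C$. Suppose that $q$ is not constant on infinite order elements. It is unchanged by positive powers, so by (a) it takes different values on the two free generators of a quasi-isometrically embedded free subgroup $H$. Let $e\colon H\to\Z$ send both generators to $1$. The word length of $\gamma^n$ in $H$ is at least $n|e(\gamma)|$, while in $\Gamma$ it is at most $n\len{\gamma}+O(1)$. Hence $\len{\gamma}\ge c|e(\gamma)|$ on $H$ for some $c>0$. Choose $H_0\le H$ of finite index with $\eta(H_0)$ as in (b). Let $\alpha,\beta\in H_0$ be positive powers of the two generators, so that $q(\alpha)\ne q(\beta)$.

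Consider the decomposition
\[
\Lambda^k\eta=\bigoplus_{r\text{ admissible}}\ \bigotimes_j\Lambda^{r_j}\eta_j .
\]
For $\gamma$ of infinite order, the largest eigenvalue magnitude of $\Lambda^k\eta(\gamma)$ occurs once, in the summand $r=q(\gamma)$. Restrict these summands to $H_0$, and let $\tau=\bigoplus_\ell\tau_\ell$ be the direct sum of all their composition factors. Then $g_1\circ\tau=g_k\circ\rho$ on $H_0$. The top eigenvalue of $\tau(\alpha)$ lies in one factor, say $\tau_1$, and that of $\tau(\beta)$ lies in another.

Fix operator norms. By the spectral radius formula,
\[
f(\gamma)=\log\lVert\tau_1(\gamma)\rVert-\max_{\ell\ne1}\log\lVert\tau_\ell(\gamma)\rVert
\]
is positive at $\alpha^N$ and negative at $\beta^N$ for large $N$. Replacing $\gamma$ by $\alpha^{-1}\gamma\beta$ changes $f$ by at most a constant $C$. So some $\gamma_N=\alpha^{N-i}\beta^i$ with $0\le i\le N$ has $|f(\gamma_N)|\le C$. Along a subsequence, $\tau(\gamma_N)/\max_\ell\lVert\tau_\ell(\gamma_N)\rVert$ converges to a matrix $X=\bigoplus_\ell X_\ell$ with at least two non-zero blocks, say $X_1$ and $X_2$.

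The functions $\tr(X_1\tau_1(s))$ and $\tr(X_2\tau_2(s))$ of $s\in H_0$ are polynomials in the entries of $\eta(s)$. By (c) neither vanishes identically, so by (b) both are non-zero at some $s$. Then $X\tau(s)$ has at least two non-zero eigenvalues, counted with multiplicity. By continuity of eigenvalues, $g_k(\rho(\gamma_Ns))=g_1(\tau(\gamma_Ns))$ is bounded along the subsequence. But $\len{\gamma_Ns}\ge c(N+e(s))\to\infty$, which contradicts the Anosov condition.
\end{proof}

\section{Deformations by Rescaling the Blocks}

As in \cite{Lah24}, an element of the commutator subgroup determines the configuration. The remaining assertions can then be read directly from (ii).

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
We may assume that $A_\theta(\zeta)\ne\emptyset$. Since $\Gamma$ contains a non-abelian free group, some $\gamma_0\in[\Gamma,\Gamma]$ has infinite order. We have $\zeta^\varphi(\gamma_0)=\zeta(\gamma_0)$, so all $P_\theta$-Anosov representations $\zeta^\varphi$ have the same family $Q$. For $i,j,k$ as in (ii), let $L_{ijk}$ be the function in (ii) formed from $\zeta$ and $Q$. By Theorem~\ref{thm:main}, $\varphi\in A_\theta(\zeta)$ if and only if all the functions
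\begin{equation}\label{eq:affine}
L_{ijk}+\varphi_i-\varphi_j
\end{equation}
grow at least linearly. In that case they are non-negative, by Lemma~\ref{lem:sort}.

This condition is convex in $\varphi$. It is open because every homomorphism $\psi\colon\Gamma\to\R$ satisfies $|\psi(\gamma)|\le\len{\gamma}\max_{\sigma\in\Sigma}|\psi(\sigma)|$.

For boundedness, fix $k\in\theta$, and put $I=\{i:q_{i,k}>0\}$ and $J=\{j:q_{j,k}<d_j\}$. Let $\varphi\in A_\theta(\zeta)$ and $\sigma\in\Sigma$. Evaluating \eqref{eq:affine} at $\sigma^{\pm1}$ gives
\[
-L_{ijk}(\sigma)\le\varphi_i(\sigma)-\varphi_j(\sigma)\le L_{ijk}(\sigma^{-1})\qquad(i\in I,\ j\in J).
\]
The sets $I$ and $J$ are non-empty, and their union is $\{j:d_j>0\}$. So $\varphi_i(\sigma)-\varphi_j(\sigma)$ is bounded independently of $\varphi$ whenever $d_i,d_j>0$. Since $\varphi(\sigma)\in D$, this bounds $\varphi(\sigma)$.

Finally, suppose that $\zeta$ is $P_\theta$-Anosov. Then each $L_{ijk}$ grows at least linearly and is positive on infinite order elements. Let $S$ be the supremum in the statement. If $S<1$, then \eqref{eq:affine} is at least $(1-S)L_{ijk}$, with both sides zero on finite order elements. So $\varphi\in A_\theta(\zeta)$. Conversely, if $\varphi\in A_\theta(\zeta)$, then by openness $(1+\varepsilon)\varphi\in A_\theta(\zeta)$ for some $\varepsilon>0$. Non-negativity of \eqref{eq:affine} for $(1+\varepsilon)\varphi$ gives $S\le1/(1+\varepsilon)<1$.
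\end{proof}

\begin{thebibliography}{GGKW17}

\bibitem[AMS95]{AMS95} H.~Abels, G.~A.~Margulis and G.~A.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem[Bar10]{Bar10} T.~Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. \textbf{14} (2010), 153--191.

\bibitem[Ben97]{Ben97} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem[Bor91]{Bor91} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem[CT20]{CT20} R.~Canary and K.~Tsouvalas, \emph{Topological restrictions on Anosov representations}, J. Topol. \textbf{13} (2020), 1497--1520; arXiv:1904.02002.

\bibitem[GGKW17]{GGKW17} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017), 485--584.

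\bibitem[Gro87]{Gro87} M.~Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem[GW12]{GW12} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[KP22]{KP22} F.~Kassel and R.~Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, J. Mod. Dyn. \textbf{18} (2022), 161--208.

\bibitem[Lab06]{Lab06} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[Lah24]{Lah24} M.~Lahn, \emph{Which reducible representations are Anosov?}, arXiv:2411.15321 (2024).

\bibitem[Lah25]{Lah25} M.~Lahn, \emph{Reducible suspensions of Anosov representations}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/858.

\bibitem[Lan02]{Lan02} S.~Lang, \emph{Algebra}, revised 3rd ed., Grad. Texts in Math. 211, Springer, 2002.

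\end{thebibliography}

\end{document}
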